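\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[totalwidth=160mm,totalheight=247mm]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist{noitemsep}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exam}[theo]{Example}
\newtheorem{rema}[theo]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\st}{\mathord{*}}
\newcommand{\arr}[2]{\xrightarrow{\ #1\,|\,#2\ }}
\DeclareTextFontCommand{\tdef}{\itshape\bfseries}

\title{\textbf{A short proof that empty interior is undecidable\\
for self-affine sets}}
\author{Claude}
\date{Autonomous unpublished manuscript}

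\begin{document}
\maketitle

\begin{abstract}
Jolivet and Kari proved that no algorithm decides whether an attractor of a
planar, three-state, rational affine graph-directed iterated function system
has empty interior. We give a short proof, by a direct reduction from the
Post correspondence problem. The attractor we construct is the unit square if
the instance has no solution, and otherwise its vertical slices have measure
zero over a dense set of abscissas. A variant of the construction needs only
one state, which answers a question of the same authors.
\end{abstract}

\section{Introduction}

An \tdef{iterated function system (IFS)} is a finite family of contractions
$f_1,\ldots,f_k$ of $\bbR^d$. Exactly one nonempty compact set $X$ satisfies
$X=\bigcup_i f_i(X)$. It is called the \tdef{attractor}, and it lies in every
nonempty compact set that the $f_i$ map into itself~\cite{Hut81}.
In a \tdef{graph-directed} system \tdef{(GIFS)}, the contractions $f_e$ are
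indexed by the edges of a finite directed graph, whose vertices are called
\tdef{states}. If every state has an outgoing edge, there is again exactly one
family of nonempty compact attractors with
\[
X_q=\bigcup_{e\,:\,q\to r} f_e(X_r)
\]
for every state $q$; see~\cite{MW88,Fal97}.

Suppose that the maps are affine with rational coefficients. Can one tell from
them whether an attractor has an interior point? There is an algorithm when the
maps have the form $x\mapsto M^{-1}(x+a_i)$, with one integer matrix $M$ and
integer vectors $a_i$~\cite{BK11}, and sufficient conditions are known for other
families~\cite{HS15}. Jolivet and Kari~\cite[Theorem~4.2]{JK14} showed that the
problem is undecidable for planar GIFS with three states.
They reduce the Post correspondence problem (PCP) to a prefix variant, and this
variant to the universality of two-tape automata. They then enlarge the
automaton to handle universal prefixes, and translate the result into geometry.
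The delicate step is to pass from one hole in the attractor to a dense set of
holes. Different runs of the automaton reach a given region at different
scales, and they have to be counted and eliminated in turn.

\paragraph{Our results}
We reprove this theorem (Theorem~\ref{theo:main}) with one reduction, from the
ordinary PCP. The new ingredient is a family of overlapping maps that turns an
interval with one hole into another interval with one hole
(Lemma~\ref{lemm:hole}). With these maps, all the paths that read a PCP
solution contract by the same ratio and land on the same grid, of which they
miss one cell. Repeating the solution periodically then gives a slice of
measure zero, and empty interior follows at once. Neither the prefix variant nor
the elimination of runs is needed.

The method also shows that the problem is undecidable for ordinary IFS
(Theorem~\ref{theo:ifs}). This case is left open in~\cite[Section~5]{JK14}, and
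we know of no earlier solution.

Several ideas are borrowed. Encoding PCP in an IFS, with concatenation realized
by composing affine maps, is due to Dube~\cite{Dub93}. From~\cite{JK14} we keep
the layout of the three states, the use of one coordinate for indices and the
other for words, and the end marker. Viewing an unsolvable instance as two
complements that together cover everything is the classical argument for the
universality problem of multi-tape automata~\cite{FR68}. Slicing along columns
is standard for self-affine carpets~\cite{McM84}.

Section~\ref{sect:holes} contains the lemma and Section~\ref{sect:gifs} the
reduction. The undecidability results are stated in Section~\ref{sect:results},
where we also treat the one-state case.

\section{Intervals with one hole}
\label{sect:holes}

\subsection{Definitions}

Let $I=[0,1]$. For sets $T,G$ of maps $I\to I$ and for $K\subseteq I$, write
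$T(K)=\bigcup_{t\in T}t(K)$ and $TG=\{t\circ g: t\in T,\ g\in G\}$.

A word $w$ over $\{0,\ldots,7\}$ determines the \tdef{cell}
$I_w=[0.w,\ 0.w+8^{-|w|}]$ of \tdef{level} $|w|$, where $0.w$ is read in
base~$8$. For $\ell\geq1$, let $S_\ell$ be the set of maps
\[
y\mapsto 8^{-\ell}(y+k/8),\qquad k\in\bbZ,
\]
that send $I$ into $I$. Such a map is \tdef{aligned} if $8$ divides $k$, that
is, if its image is a cell of level~$\ell$. Let $D$ be the set of the eight
aligned maps of $S_1$. For $w\in\{2,3,4\}^+$, define
\begin{align*}
K_w&=I\setminus\operatorname{int}I_w,\\
G_w&=\{t\in S_{|w|} : t \text{ is aligned and } t(I)\neq I_w\},\\
T_w&=\{t\in S_{|w|} : t(I)\subseteq K_w \text{ or } t(I)=I_w\}.
\end{align*}
Thus $G_w$ has $8^{|w|}-1$ elements and $G_w(I)=K_w$. Because of its digits,
$w$ always satisfies $K_w\supseteq[0,\frac14]\cup[\frac34,1]$.

\subsection{The Post correspondence problem}

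An instance of \tdef{PCP} is a list $(u_1,v_1),\ldots,(u_n,v_n)$ of pairs of
nonempty words over a two-letter alphabet, which we take to be $\{2,3\}$. For a
word $p=i_1\cdots i_m$ over $\{1,\ldots,n\}$, put $u_p=u_{i_1}\cdots u_{i_m}$
and $v_p=v_{i_1}\cdots v_{i_m}$. A \tdef{solution} is a nonempty $p$ with
$u_p=v_p$. The existence of a solution is undecidable~\cite{Pos46}.

We use the digit $4$ as an end marker. If $u_p\neq v_p$, then neither of $u_p4$
and $v_p4$ is a prefix of the other, so their cells have disjoint interiors.
Hence
\begin{equation}
\label{eq:cover}
u_p\neq v_p\quad\Longrightarrow\quad K_{u_p4}\cup K_{v_p4}=I.
\end{equation}

\subsection{Moving the hole}

The family $T_w$ places many small copies of $K_z$ in $I$. They fill each
other's holes, except for the copy in $I_w$.

\begin{lemm}
\label{lemm:hole}
For all $w,z\in\{2,3,4\}^+$, we have $T_w(K_z)=K_{wz}$ and $T_wG_z=G_{wz}$.
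\end{lemm}

\begin{proof}
Each of the two components of $K_w$ is a row of at least $16$ cells of level
$|w|+1$. Every cell of such a row is the first or the last of eight consecutive
cells of the row, and these eight cells form $t(I)$ for some $t\in T_w$. Since
$K_z$ contains the first and the last eighth of $I$, the given cell lies in
$t(K_z)$. So the sets $t(K_z)$ with $t\in T_w$ and $t(I)\subseteq K_w$ have union
$K_w$. The one remaining map of $T_w$ sends $K_z$ onto
$I_w\setminus\operatorname{int}I_{wz}$. This proves the first equality.

A map of $T_wG_z$ has the form $y\mapsto 8^{-|wz|}(y+j+8^{|z|-1}k)$ with
$j,k\in\bbZ$, so it is an aligned map of $S_{|wz|}$. The images of these maps
have union $T_w(K_z)=K_{wz}$, so they are exactly the cells of level $|wz|$
other than $I_{wz}$.
\end{proof}

\begin{exam}
The family $T_2$ corresponds to $k\in\{0,\ldots,8\}\cup\{16\}\cup\{24,\ldots,56\}$.
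The identity $T_2G_4=G_{24}$ says that adding a digit $j\in\{0,1,2,3,5,6,7\}$ to
such a $k$ gives every integer from $0$ to $63$ except $20$, which is written
$24$ in base $8$.
\end{exam}

\section{Affine GIFS associated with PCP instances}
\label{sect:gifs}

The families above act on the vertical coordinate. The horizontal coordinate is
written in some base $N\geq2$. Given a nonempty word $s$ over
$\{0,\ldots,N-1\}$ and one of our families $T$, the \tdef{arrow} $q\arr{s}{T}r$
stands for the edges from $q$ to $r$ that carry the contractions
\[
(x,y)\mapsto\bigl(0.s+N^{-|s|}x,\ t(y)\bigr),\qquad t\in T.
\]
These maps send $I^2$ into itself, so the attractors of a GIFS made of arrows
lie in $I^2$. For an infinite sequence $\sigma$ of base-$N$ digits, define the
compact \tdef{slice} $X_q(\sigma)=\{y:(0.\sigma,y)\in X_q\}$. The equation of
the attractors gives
\begin{equation}
\label{eq:slice}
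X_q(\sigma)\supseteq\bigcup\ \bigl\{\,T(X_r(\tau))\ :\ q\arr{s}{T}r,\ \ \sigma=s\tau\,\bigr\}.
\end{equation}
\emph{Equality holds if $\sigma$ is not eventually constant}, because then
$0.\sigma=0.s\tau$ forces $\sigma=s\tau$.

\begin{defi}
\label{defi:gifs}
The GIFS of a PCP instance $(u_1,v_1),\ldots,(u_n,v_n)$ has base $N=n+1$, three
states $X,U,V$, and the following arrows, for $1\leq i\leq n$:
\[
X\arr{0}{D}X,\qquad
\begin{array}{l@{\qquad}l@{\qquad}l}
X\arr{i}{T_{u_i}}U, & U\arr{i}{T_{u_i}}U, & U\arr{0}{G_4}X,\\[4pt]
X\arr{i}{T_{v_i}}V, & V\arr{i}{T_{v_i}}V, & V\arr{0}{G_4}X.
\end{array}
\]
We denote each attractor by the name of its state.
\end{defi}

\begin{prop}
\label{prop:main}
If the instance has no solution, then $X=I^2$. If it has a solution, then $X$
has empty interior.
\end{prop}

\begin{proof}
A \tdef{block} is either the word $0$ or a word $p0$ with
$p\in\{1,\ldots,n\}^+$. Every word ending in $0$ is a concatenation of blocks.
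Exactly two paths of arrows from $X$ read the block $p0=i_1\cdots i_m0$, and
both end at $X$. By Lemma~\ref{lemm:hole}, the one through $U$ acts vertically by
$T_{u_{i_1}}\cdots T_{u_{i_m}}G_4=G_{u_p4}$, and the one through $V$ by
$G_{v_p4}$. So~\eqref{eq:slice} gives
\begin{equation}
\label{eq:block}
X(0\sigma)\supseteq D(X(\sigma)),\qquad
X(p0\sigma)\supseteq(G_{u_p4}\cup G_{v_p4})(X(\sigma)),
\end{equation}
with equalities if $\sigma$ is not eventually constant.

Assume that there is no solution. The loops at $X$ form an IFS with attractor
$\{0\}\times I$, so $X(0^\omega)=I$. By~\eqref{eq:block} and~\eqref{eq:cover},
the property $X(\sigma)=I$ is preserved when a block is prepended to $\sigma$.
It therefore holds for every eventually zero $\sigma$. The corresponding numbers
$0.\sigma$ are dense in $I$ and $X$ is closed, so $X=I^2$.

Assume that $p$ is a solution, and put $z=u_p4=v_p4$ and $\eta=(p0)^\omega$.
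This sequence is not eventually constant, so $X(\eta)=G_z(X(\eta))$
by~\eqref{eq:block}. Taking Lebesgue measures, we get
\[
\lambda(X(\eta))\leq(1-8^{-|z|})\,\lambda(X(\eta)),
\]
so $X(\eta)$ is a null set. Prepending blocks and using the equalities
in~\eqref{eq:block}, we see that $X(s0\eta)$ is null for every word $s$. The
numbers $0.s0\eta$ are dense in $I$, so $X$ contains no open rectangle.
\end{proof}

\section{Undecidability results}
\label{sect:results}

The GIFS of Definition~\ref{defi:gifs} is computable from the instance. Hence
Proposition~\ref{prop:main} proves the main theorem of Jolivet and Kari, together
with its companion~\cite[Theorem~4.1]{JK14}.

\begin{theo}[Jolivet and Kari]
\label{theo:main}
Given a planar affine GIFS with three states and rational coefficients, and a
state $q$, it is undecidable whether $X_q$ has empty interior. It is also
undecidable whether $X_q=[0,1]^2$.
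\end{theo}

\begin{rema}
\label{rema:refine}
The refinements in~\cite[Remarks~4.3 and~4.4]{JK14} follow too. Our matrices are
diagonal, and if we repeat a pair of the instance until $N$ is a power of two,
their diagonal entries are negative powers of two. Moreover, if $X=I^2$ then
$U\supseteq[0,\frac1N]\times K_4$. So $X\cap U$ has empty interior exactly when
the instance has a solution, and this property of two attractors is undecidable.
\end{rema}

The next result goes beyond Theorem~\ref{theo:main}. To remove the states, we
separate the horizontal digits by stars, and replace $U$ and $V$ by the two ways
of cutting $\cdots\st i\st j\st\cdots$ into pairs. Such interleaving is a
familiar device for PCP words; see for instance~\cite[Section~2.2]{JK14}.

\begin{theo}
\label{theo:ifs}
It is undecidable whether the attractor of a planar affine IFS with rational
coefficients has empty interior, even if all the matrices are diagonal with
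negative powers of two on the diagonal.
\end{theo}

\begin{proof}
Given a PCP instance, let $N=n+2$, a power of two as in
Remark~\ref{rema:refine}, and write $\st$ for the digit $n+1$. A word is
\tdef{faulty} if it contains $0\st0$, or two adjacent stars, or two adjacent
non-stars. Let $A$ be the attractor of the one-state system with the arrows
\begin{enumerate}[label=(\alph*)]
\item $i\st\,|\,T_{u_i}$ and $\st i\,|\,T_{v_i}$, for $1\leq i\leq n$;
\item $s\,|\,G_4$, for $s\in\{0,\ 0\st,\ \st0,\ \st0\st\}$;
\item $s\,|\,S_1$, for every faulty word $s$ of length $4$.
\end{enumerate}
For $p=i_1\cdots i_m$ over $\{1,\ldots,n\}$, possibly empty, put
$\bar p=i_1\st\cdots i_m\st$. We show that the instance has a solution if and
only if $A$ has empty interior.

($\Rightarrow$) Let $p$ be a solution, $z=u_p4=v_p4$ and
$\eta=(\bar p\,0\st)^\omega$. This sequence has no faulty factor and is not
eventually constant. When we read a suffix of $\eta$, exactly one arrow applies
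at each step, and it is of type~(a), until what remains is $0\st\eta$ or
$\st0\st\eta$. Then exactly two arrows apply. They are of type~(b), and they
leave $\eta$ and $\st\eta$. Put $F=A(\eta)\cup A(\st\eta)$. Equality
in~\eqref{eq:slice} and Lemma~\ref{lemm:hole} give $A(\eta)=G_{u_p4}(F)$ and
$A(\st\eta)=G_{v_p4}(F)$. Thus $F=G_z(F)$, and $F$ is null as before. The slice
over any suffix of $\eta$ is a finite union of affine images of $F$, so it is
null too. By~\eqref{eq:slice} and induction on $|s|$, so is $A(s\eta)$ for every
word $s$. Hence $A$ has empty interior.

($\Leftarrow$) Suppose that there is no solution. Define
\[
K(\sigma)=
\begin{cases}
K_{u_p4}&\text{if $\sigma$ begins with $\bar p\,0$ for some $p$,}\\
K_{v_p4}&\text{if $\sigma$ begins with $\st\bar p\,0$ for some $p$,}\\
I&\text{otherwise.}
\end{cases}
\]
We claim that $A(\sigma)\supseteq K(\sigma)$ for every eventually zero $\sigma$.
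As $A$ is closed, this implies $A\supseteq I\times[0,\frac14]$. The arrow
$0000\,|\,S_1$ is an IFS with attractor $\{0\}\times I$, so the claim holds for
$0^\omega$. For any other $\sigma$, induction on the position of the last nonzero
digit lets us assume the claim for all proper suffixes of $\sigma$.

If $\sigma=s\tau$ with $s$ faulty of length $4$, then
$A(\sigma)\supseteq S_1(K(\tau))=I$, since $K(\tau)$ contains the first and the
last eighth of $I$. Otherwise one of the following holds for some
$i\in\{1,\ldots,n\}$.
\begin{itemize}
\item $\sigma=i\st\tau$, and $\tau$ does not begin with a star. Then
$A(\sigma)\supseteq T_{u_i}(K(\tau))=K(\sigma)$, by Lemma~\ref{lemm:hole} and
because $T_{u_i}(I)=I$.
\item $\sigma=\st i\tau$, and $\tau$ begins with a star. Likewise,
$A(\sigma)\supseteq T_{v_i}(K(\tau))=K(\sigma)$.
\item $\sigma=0\st\tau$ or $\sigma=\st0\st\tau$, and $\tau$ begins with $i$.
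The sets $K(\tau)$ and $K(\st\tau)$ are either both $I$, or $K_{u_p4}$ and
$K_{v_p4}$ for the same nonempty $p$. Their union is $I$ by~\eqref{eq:cover}, so
the arrows~(b) give $A(\sigma)\supseteq G_4(I)=K_4=K(\sigma)$.\qedhere
\end{itemize}
\end{proof}

\section{Conclusion}

The translations in $T_w$ have one more digit than a transition of a multi-tape
automaton would allow, and this freedom is what shortens the proof. For the same
reason, we bypass the intermediate results of~\cite{JK14} on three-state
automata and do not reprove them.

Our reductions use two coordinates that contract at independent rates. They say
nothing about the one-dimensional problem raised in~\cite{JK14}, or about systems
of similarities. The number of maps also grows with the instance. Is empty
interior undecidable for planar affine IFS with a fixed number of maps? Finally,
a solution gives us only countably many null slices, which does not determine the
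area of the attractor. Can one decide whether this area is zero?

\end{document}
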